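# A short proof of well-posedness for stable-like martingale problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang proved that the martingale problem for a stable-like operator, with a possibly singular Lévy measure and a uniformly continuous matrix coefficient, has exactly one solution satisfying a Krylov estimate. We give a short proof that includes the underlying $L^p$ estimates and never solves the variable-coefficient equation. The proof also shows that every solution satisfies the Krylov estimate, so uniqueness is unconditional.

## 1. The theorem

Fix $0<\beta<\alpha<2$. Put $y^{(\theta)}=0$, $y1_{|y|\le1}$ or $y$ according as $\theta<1$, $\theta=1$ or $\theta>1$. The data depend in a Borel way on $t\ge0$, $a\in\mathbb R^m$ and $z\in\mathbb R^d$. They consist of $d\times d$ matrices $\sigma_{t,a}$, Lévy measures $\nu_{t,a}$, signed Lévy measures $\bar\nu_{t,z}$, vectors $b_{t,z},\bar b_{t,z}\in\mathbb R^d$, and a map $a(t,z)\in\mathbb R^m$. Define the translation-invariant operators

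$$
\begin{aligned}
L_{t,a}v(x)&=\int\big[v(x+\sigma_{t,a}y)-v(x)-\sigma_{t,a}y^{(\alpha)}\cdot\nabla v(x)\big]\,\nu_{t,a}(dy),\\
A_{t,z}v&=L_{t,a(t,z)}v+1_{\alpha=1}\,b_{t,z}\cdot\nabla v,\\
B_{t,z}v(x)&=\int\big[v(x+h)-v(x)-h^{(\beta)}\cdot\nabla v(x)\big]\,\bar\nu_{t,z}(dh)+1_{\alpha>1}\,\bar b_{t,z}\cdot\nabla v(x),
\end{aligned}
$$

and $\mathcal L_{t,z}=A_{t,z}+B_{t,z}$. The operator of interest is
$$\mathcal L_tv(x)=\mathcal L_{t,x}v(x).$$

We assume the following, for some $K\ge1$ and $\gamma_\sigma,\gamma_\nu\in(0,1]$.

**(H1)** For all $r>0$ and all unit vectors $e$,
$$\nu_{t,a}(|y|>r)\le Kr^{-\alpha},\qquad \int_{|y|\le r}|e\cdot y|^2\,\nu_{t,a}(dy)\ge K^{-1}r^{2-\alpha},$$
$$|\nu_{t,a}-\nu_{t,a'}|(|y|>r)\le K|a-a'|^{\gamma_\nu}r^{-\alpha}.$$
If $\alpha=1$, then also $\int_{r<|y|<r'}y\,\nu_{t,a}(dy)=0$ for $0<r<r'<\infty$.

**(H2)** $|\sigma_{t,a}-\sigma_{t,a'}|\le K|a-a'|^{\gamma_\sigma}$. The matrices $\sigma_{t,a(t,z)}$ and their inverses have norm at most $K$.

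**(H3)** $|b|,|\bar b|\le K$, and $|\bar\nu_{t,z}|(|h|>r)\le Kr^{-\beta}$ for all $r>0$. For some increasing function $\omega$ with $\omega(0+)=0$,
$$|a(t,z)-a(t,z')|+|b_{t,z}-b_{t,z'}|\le\omega(|z-z'|).$$

Taking $m=d^2$ and $\sigma_{t,a}=a$ allows any bounded, uniformly nondegenerate, uniformly continuous matrix coefficient.

The *jump kernel* $\Pi_{t,z}$ is $\bar\nu_{t,z}$ plus the image of $\nu_{t,a(t,z)}$ under $\sigma_{t,a(t,z)}$. The hypotheses give
$$|\Pi_{t,z}|(|h|>r)\le C(r^{-\alpha}+r^{-\beta}),\qquad \|\mathcal L_{t,z}v\|_\infty\le C\|v\|_{C_b^2}.\tag{1}$$

A *solution from time $s$* is a probability measure on $D([s,\infty);\mathbb R^d)$ under which $\varphi(X_t)-\int_s^t\mathcal L_r\varphi(X_r)\,dr$ is a martingale for every $\varphi\in C_c^\infty$. Set
$$p_*=\max\Big\{\frac{m}{\min\{(\alpha\wedge1)\gamma_\sigma,\ \gamma_\nu\}},\ \frac d\beta,\ 1+\frac d\alpha\Big\}.$$

**Theorem 1.** *Assume (H1)–(H3).*

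*(a) Let $p>p_*$ and $\mu=1-\frac1p-\frac d{\alpha p}$. Every solution satisfies*
$$\mathbb E\Big[\int_{t_1}^{t_2}|f(t,X_t)|\,dt\ \Big|\ \mathcal F_{t_1}\Big]\le C(t_2-t_1)^\mu\,\|f\|_{L^p([t_1,t_2]\times\mathbb R^d)}$$
*for Borel $f$ and $s\le t_1<t_2\le T$. The constant depends only on $p,T,K,\omega$, the dimensions and the exponents.*

*(b) For each $s$ and each initial law there is at most one solution.*

*(c) There is one if $\Pi_{t,z}\ge0$ for almost every $(t,z)$, in particular if $\bar\nu\ge0$.*

### Previous results

Bass and Chen [1] treated cylindrical stable noise with a continuous matrix coefficient. Mikulevičius and Pragarauskas [14] treated absolutely continuous kernels that are Hölder in $x$.

Chen and Zhang [3, Theorem 4.6] proved existence, and uniqueness *among solutions satisfying a Krylov estimate*. They proved that estimate for all solutions when $a$ and $b$ are Hölder in space [3, Theorem 4.4]. Their proof imports Zhang's maximal regularity theory [17] and builds on it an $L^p$ solvability theory for $\partial_t+\mathcal L_t$.

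Later work treats Hölder matrix coefficients with supercritical drift [4], additive noise with continuous drift at $\alpha=1$ [2], and absolutely continuous Hölder kernels with general scaling [5]. Dong and Ryu [7] prove maximal regularity for $x$-independent measures of the type (H1), by a level-set argument. I know of no proof of the full Chen–Zhang theorem other than the original.

### Theorem 1 contains the Chen–Zhang theorem

In [3] it is assumed that $\nu_1\le\nu_{t,a}\le\nu_2$ and $|\nu_{t,a}-\nu_{t,a'}|\le|a-a'|^{\gamma_\nu}\nu_3$, where $\nu_i=r^{-1-\alpha}dr\,\Sigma_i(de)$ are nondegenerate stable measures. With their cancellation condition this gives (H1). Their lower-order term contains a bounded matrix $\bar\sigma$, which we absorb by taking the image of $\bar\nu$. The remaining conditions in (H2) and (H3) are theirs.

For $\alpha=1$ they truncate at $|\sigma y|\le1$ rather than $|y|\le1$. This adds the drift $\int\sigma y\,(1_{|y|\le1}-1_{|\sigma y|\le1})\,\nu(dy)$, whose integrand is supported in a fixed annulus. The set where $1_{|\sigma y|\le1}\ne1_{|\sigma'y|\le1}$ has $\nu_2$-measure $\int\big||\sigma e|-|\sigma'e|\big|\,\Sigma_2(de)\le C|\sigma-\sigma'|$. So this drift is bounded and uniformly continuous in $z$, uniformly in $t$, and can be absorbed into $b$.

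The positivity in (c) is tacit in [3], and it cannot simply be dropped. Take $d=1$, $\sigma=1$, no drift, $\nu=|y|^{-1-\alpha}dy$ and $\bar\nu=-|y|^{-1-\beta}dy$. A solution started at $0$ would have $\mathbb Ee^{i\xi X_t}=e^{t(c'|\xi|^\beta-c|\xi|^\alpha)}>1$ for small $\xi\neq0$.

### What is new

The whole theorem follows from one inequality for an explicit approximate resolvent (Proposition 2). That inequality is stable under small translations, and this gives the Krylov estimate for an arbitrary solution in a few lines.

We therefore need no variable-coefficient solvability theory, method of continuity, parabolic embedding theorem, bootstrap between two exponents, or localization by stopping times. The constant-coefficient estimates are known [7, 17], but we prove them directly in Lemmas 3–5. No lemma of [3] is used.

The conclusion is also stronger. Uniqueness holds among all solutions, (a) needs no Hölder continuity of $a$ or $b$, and the extra hypothesis $(\mathrm H'_A)$ of [3] is not needed. Section 5 gives a short proof of the strong uniqueness theorem of [3] as well.

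### Tools and credit

Besides elementary Fourier analysis, the Bernstein and Sobolev inequalities, and the Lévy–Khintchine formula, Theorem 1 uses two textbook results.

**Calderón–Zygmund theorem** ([15, Ch. I, §5] and duality). Let $\varrho$ be one of the two doubling metrics in Lemma 4. Suppose an integral operator has $L^2$ norm at most $\Theta$, and its kernel $k$ and the transposed kernel both satisfy
$$\int_{\varrho(\zeta,w)\ge2\varrho(\zeta,\zeta')}|k(\zeta,w)-k(\zeta',w)|\,dw\le\Theta\quad\text{for all }\zeta,\zeta'.$$
Then its $L^p$ norm is at most $C_p\Theta$ for $1<p<\infty$.

**Existence for continuous coefficients** ([9, Theorems IX.2.31 and VI.4.18]). Consider a pure-jump Lévy-type operator with truncation $h^{(1)}$, bounded Borel drift $c_{t,x}$, and a nonnegative Borel kernel $\Pi_{t,x}$ obeying the tail bound in (1). Suppose that, for each $t$, both $c_{t,x}$ and $(1\wedge|h|^2)\Pi_{t,x}$ are continuous in $x$, the latter in total variation. Then a solution exists for every initial law. Solutions with a common initial law and common drift and tail bounds form a tight family.

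The perturbation argument for uniqueness is due to Stroock and Varadhan [16]. Regularizing an occupation measure is an old device; see Krylov's method as used in [2, §4]. The supremum over the finite-dimensional parameter $a$ is an idea of [3]. Hörmander's condition is applied to related kernels in [2, 13]. Splitting small from large jumps, Peetre's maximal function, and patching local resolvents are standard.

## 2. One inequality implies the theorem

Fix $p>p_*$, and extend the data to $t<0$ by their values at $t=0$. For functions of $(t,x)$, norms are taken on $\mathbb R^{1+d}$.

A *test function* is a function $u(t,x)=-\int_t^\infty\dot u(r,x)\,dr$, where $\dot u$ is bounded, Borel, zero for large $r$, and smooth in $x$ with each $x$-derivative bounded. We write $\partial_tu=\dot u$.

**Proposition 2.** *There are $\delta,\lambda_0,C>0$ with the following property. For every $\lambda\ge\lambda_0$ and $f\in C_c^\infty(\mathbb R^{1+d})$ there are a test function $u$ and a Borel function $g\ge0$ such that*
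$$\|u\|_\infty\le C\lambda^{-\mu}\|f\|_p,\qquad\|g\|_p\le\tfrac12\|f\|_p,$$
$$\big|(\partial_t+\mathcal L_{t,z}-\lambda)u(t,x)+f(t,x)\big|\le g(t,x)\quad\text{whenever }|z-x|\le\delta.\tag{2}$$

The important point is that one majorant $g$ serves for all $z$ near $x$, and not only for $z=x$. We prove the proposition in Sections 3 and 4.

**Proof of Theorem 1.** Let $\chi_n$ be a smooth probability density supported in $\{|x|\le\delta/(2n)\}$. Put
$$\mathcal L^n_tv(x)=\int\chi_n(x-z)\,\mathcal L_{t,z}v(x)\,dz,\qquad\mathcal L^\infty=\mathcal L.$$

**(a)** We treat solutions for all the operators $\mathcal L^n$, $1\le n\le\infty$, at once. Given a solution from time $s$, define the finite measure
$$G(f)=\mathbb E\int_s^\infty e^{-\lambda(t-s)}f(t,X_t)\,dt.$$
Every test function $u$ satisfies
$$\mathbb E\,u(s,X_s)=-G\big((\partial_t+\mathcal L^n_t-\lambda)u\big).\tag{3}$$
Indeed, by (1) and a cutoff, the martingale property extends to $C_b^\infty$. Put $w=e^{-\lambda(t-s)}u$, apply that property to $\dot w(r,\cdot)$ between times $s$ and $r$, integrate in $r$, and use Fubini's theorem.

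Take $f,u,g$ as in Proposition 2, and write $f^y(t,x)=f(t,x+y)$. Each $\mathcal L_{t,z}$ commutes with translations, so (2) gives
$$|(\partial_t+\mathcal L^n_t-\lambda)u^y+f^y|\le g^y\qquad\text{for }|y|\le\delta/2.$$
By (3),
$$|G(f^y)|\le\|u\|_\infty+G(g^y).\tag{4}$$

For $0<\varepsilon\le\delta/2$, let $G_\varepsilon(f)$ be the average of $G(f^y)$ over $|y|\le\varepsilon$. By Hölder's inequality in $(t,y)$, the measure $G_\varepsilon$ has *finite* norm $\|G_\varepsilon\|$ as a functional on $L^p$. Averaging (4) gives
$$\|G_\varepsilon\|\le C\lambda^{-\mu}+\tfrac12\|G_\varepsilon\|.$$
Letting $\varepsilon\to0$, we obtain
$$|G(f)|\le2C\lambda^{-\mu}\|f\|_p\tag{5}$$
for $f\in C_c^\infty$. Hence $G$ has a density in $L^{p/(p-1)}$, and (5) holds for all Borel $f\in L^p$.

A solution conditioned on an event of $\mathcal F_{t_1}$ of positive probability is a solution from time $t_1$. Applying (5) to it with $\lambda=\lambda_0+(t_2-t_1)^{-1}$ proves (a), uniformly in $n$.

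**(b)** Let $G,G'$ come from two solutions with the same initial law. Put $f_1=(\partial_t+\mathcal L_t-\lambda)u+f$, so that $\|f_1\|_p\le\frac12\|f\|_p$. By (3),
$$(G-G')(f)=(G-G')(f_1).$$
Thus $\|G-G'\|\le\frac12\|G-G'\|$. This norm is finite by (5), so $G=G'$. By right continuity, the one-dimensional distributions agree.

Suppose the two laws of $(X_{t_1},\dots,X_{t_k})$ agree, where $t_1<\dots<t_k$. Conditioning on an event determined by these variables gives two solutions from time $t_k$ with the same initial law. Their laws at any time $t_{k+1}>t_k$ therefore agree. By induction, all finite-dimensional distributions agree.

**(c)** By (a), setting $\bar\nu=0$ on a Lebesgue null set does not change the solutions. So assume $\Pi\ge0$ everywhere. For finite $n$, the coefficients of $\mathcal L^n$ are spatial mollifications of those of $\mathcal L$. The existence theorem quoted above gives solutions $\mathbb P_n$ with the prescribed initial law, and a subsequence converges weakly to some $\mathbb P$. The bound (5) passes to $\mathbb P$.

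Fix $\varphi\in C_c^\infty$. By (1), $\mathcal L_{t,z}\varphi(x)$ and its $x$-gradient are $O((1+|x|)^{-\beta})$, uniformly in $(t,z)$. Hence
$$|\mathcal L^n_t\varphi-\chi_n*\mathcal L_t\varphi|(x)\le Cn^{-1}(1+|x|)^{-\beta}.$$
Since $\beta p>d$, it follows that $\mathcal L^n\varphi\to\mathcal L\varphi$ in $L^p([s,T]\times\mathbb R^d)$.

Let $t_1<t_2$, and let $H$ be a bounded continuous function of finitely many $X_r$ with $r\le t_1$. Choose all these times outside the countable set of fixed discontinuities of $\mathbb P$. We have
$$\mathbb E_n\Big[H\Big(\varphi(X_{t_2})-\varphi(X_{t_1})-\int_{t_1}^{t_2}\mathcal L_t^n\varphi(X_t)\,dt\Big)\Big]=0.$$
By (5), replacing $\mathcal L^n\varphi$ by a function $F\in C_c$ changes the left side by at most $C\|\mathcal L^n\varphi-F\|_{L^p([t_1,t_2]\times\mathbb R^d)}$. Let $n\to\infty$, and then let $F\to\mathcal L\varphi$ in that norm. This gives the same identity for $\mathbb P$ and $\mathcal L$. Right continuity removes the restriction on the times. ∎

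## 3. The frozen operator

Fix $z$, write $A_t=A_{t,z}$, and let $\ell_t(\xi)$ be its symbol. For $t\le s$, let $P_{t,s}$ be the Fourier multiplier $\exp\int_t^s\ell_r(\xi)\,dr$. By the Lévy–Khintchine formula, it is convolution with a probability measure. For $\lambda>0$ and $f\in C_c^\infty(\mathbb R^{1+d})$, put
$$Rf(t)=\int_t^\infty e^{-\lambda(s-t)}P_{t,s}f(s)\,ds.$$
Then $Rf$ is a test function and $(\partial_t+A_t-\lambda)Rf=-f$. Each $Rf(t)$ belongs to the class $\mathcal D$ of smooth functions that are integrable together with all their derivatives.

Let $\Lambda=(-\Delta)^{\alpha/2}$. Choose a smooth even function $\hat\psi\ge0$ supported in $\mathcal A=\{\frac12\le|\xi|\le2\}$, with $\sum_{j\in\mathbb Z}\hat\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ be the multiplier $\hat\psi(2^{-j}\xi)$. Functions in $\mathcal D$ have bounded, rapidly decreasing Fourier transforms, so all dyadic expansions below converge uniformly in $x$.

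**Rescaling.** For $r>0$, replace $\nu_{t,a}(E)$ by $r^\alpha\nu_{r^\alpha t,a}(rE)$, and evaluate $\sigma,a,b$ at time $r^\alpha t$. This preserves (H1), (H2) and $|b|\le K$. It replaces $\ell_t(\xi)$ by $r^\alpha\ell_{r^\alpha t}(\xi/r)$, and acts in the same way on the symbol of $L_{t,a}$. For $\alpha=1$ this uses the cancellation in (H1). Taking $r=2^{-j}$ reduces estimates at frequency $2^j$ to frequency $1$, with $\lambda$ replaced by $2^{-j\alpha}\lambda$. All constants in this section are independent of $z$, $\lambda$ and the rescaling.

Since $p>p_*$, we can choose $\kappa,\eta>0$ with
$$\kappa+\eta<\alpha\wedge1,\qquad\gamma:=\min\{\kappa\gamma_\sigma,\gamma_\nu\}>m/p.$$
Put $\|\varphi\|_*=\int(1+|x|)^\eta|\varphi(x)|\,dx$. Translation by $h$ increases this norm by a factor of at most $(1+|h|)^\eta$.

Call $a$ *admissible* at time $t$ if $|a-a(t,z)|\le1$. In that case $|\sigma_{t,a}|\le2K$.

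**Lemma 3.** *Let $\varphi$ be a Schwartz function.*

*(i) For admissible $a,a'$, we have $\|L_{t,a}\varphi\|_*\le C_\varphi$ and $\|(L_{t,a}-L_{t,a'})\varphi\|_*\le C_\varphi|a-a'|^\gamma$.*

*(ii) We have $\operatorname{Re}\ell_t(\xi)\le-c|\xi|^\alpha$. If $\hat\varphi$ is supported in $\mathcal A$, then $\|P_{t,s}\varphi\|_*\le C_\varphi e^{-c(s-t)}$.*

*Proof.* (i) Put $J_\sigma(y)=\varphi(\cdot+\sigma y)-\varphi-\sigma y^{(\alpha)}\cdot\nabla\varphi$. For $|\sigma|,|\sigma'|\le2K$,
$$\|J_\sigma(y)-J_{\sigma'}(y)\|_*\le C|\sigma-\sigma'|^\kappa\times\begin{cases}|y|^{1+1_{\alpha\ge1}},&|y|\le1,\\ |y|^{\kappa+\eta}+1_{\alpha>1}|y|,&|y|>1.\end{cases}$$
The first case is Taylor's formula. The second follows from
$$\|\varphi(\cdot+h)-\varphi(\cdot+h')\|_*\le C(1+|h|+|h'|)^\eta\min\{1,|h-h'|\}.$$
Taking $\sigma'=0$ also bounds $J_\sigma$ itself. By the tail bounds in (H1), the function of $y$ on the right has integral at most $C$ against $\nu_{t,a}$, and at most $C|a-a'|^{\gamma_\nu}$ against $|\nu_{t,a}-\nu_{t,a'}|$. Together with (H2), this proves (i).

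(ii) Write $\ell_r=\ell_r'+\ell_r''$, where $\ell_r''(\xi)=\int_{|y|>1}(e^{i\xi\cdot\sigma y}-1)\,\nu(dy)$ and $\sigma,\nu$ are taken at $(r,a(r,z))$. On $\mathcal A$, every $\xi$-derivative of $\ell'_r$ is bounded, and
$$-\operatorname{Re}\ell_r(\xi)\ge-\operatorname{Re}\ell_r'(\xi)\ge\frac13\int_{|y|\le1/(2K)}|\xi\cdot\sigma y|^2\,\nu(dy)\ge c.$$
Rescaling gives the first claim.

Factor $P_{t,s}=P''P'$ accordingly. By the bounds on $\ell'$, each Schwartz seminorm of $P'\varphi$ is at most a polynomial in $s-t$ times $e^{-c(s-t)}$. The operator $P''$ is convolution with a compound Poisson law. Since $|\cdot|^\eta$ is subadditive, the $\eta$-th moment of that law is at most
$$\int_t^s\!\int_{|y|>1}|\sigma y|^\eta\,\nu(dy)\,dr\le C(s-t).$$
So $P''$ increases $\|\cdot\|_*$ by a factor of at most $1+C(s-t)$. Decreasing $c$ finishes the proof. ∎

**Lemma 4.** *Give $\mathbb R^d$ the metric $\varrho=|x-x'|^\eta$, or give $\mathbb R^{1+d}$ the metric $\varrho=|t-t'|^{\eta/\alpha}+|x-x'|^\eta$. Let $T=\sum_jT_j$ be a finite sum of integral operators with $\|T\|_{2\to2}\le\Theta$. Suppose that their kernels $k_j$, and the transposed kernels, satisfy*
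$$\begin{gathered}\int|k_j(\zeta,w)|\big(1+2^{j\eta}\varrho(\zeta,w)\big)\,dw\le\Theta,\\ \int|k_j(\zeta,w)-k_j(\zeta',w)|\,dw\le\Theta\,2^{j\eta}\varrho(\zeta,\zeta').\end{gathered}\tag{6}$$
*Then $\|T\|_{p\to p}\le C\Theta$.*

*Proof.* Let $r=\varrho(\zeta,\zeta')$. If $\varrho(\zeta,w)\ge2r$, then $\varrho(\zeta',w)\ge r$. So $k_j$ contributes at most $2\Theta\min\{2^{j\eta}r,(2^{j\eta}r)^{-1}\}$ to the integral in the Calderón–Zygmund theorem. The sum over $j$ is at most $C\Theta$. ∎

The dilation $(t,x)\mapsto(2^{j\alpha}t,2^jx)$ reduces (6) to the case $j=0$. In that case, up to a constant, the second bound follows from the first together with a Euclidean Lipschitz bound. This is because $\min\{1,|t|+|x|\}\le|t|^{\eta/\alpha}+|x|^\eta$.

**Lemma 5.** *For $v\in\mathcal D$ and admissible $a,a'$,*
$$\|(L_{t,a}-L_{t,a'})v\|_p\le C|a-a'|^\gamma\|\Lambda v\|_p,\qquad1_{\alpha=1}\|\nabla v\|_p\le C\|\Lambda v\|_p.\tag{7}$$
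*Moreover,*
$$\|\Lambda Rf\|_p\le C\|f\|_p.\tag{8}$$

*Proof.* In each case we apply Lemma 4 to $\sum_{|j|\le n}T_j$, and then let $n\to\infty$ using Fatou's lemma.

For (7), let $S=L_{t,a}-L_{t,a'}$ and $T_j=S\Lambda^{-1}\Delta_j$. After rescaling, $T_j$ is convolution with $k=S\Lambda^{-1}\psi$. Lemma 3(i) gives
$$\|k\|_*+\|\nabla k\|_*\le C|a-a'|^\gamma,$$
and hence (6). The $L^2$ bound holds because $|\hat k|\le\|k\|_*$ and the frequency supports of the $T_j$ have bounded overlap. For $\alpha=1$, the same argument applies to $S=\partial_{x_i}$.

For (8), let $T_j=\Lambda\Delta_jR$. The spatial Fourier transform of $\sum_{|j|\le n}T_jf(t)$ is bounded in modulus by
$$\int_t^\infty|\xi|^\alpha e^{-c|\xi|^\alpha(s-t)}|\hat f(s,\xi)|\,ds.$$
Young's inequality in time and Plancherel's theorem give the $L^2$ bound.

After rescaling, the kernel of $T_j$ is $k_{t,s}(x-y)$, where
$$k_{t,s}=1_{s>t}\,e^{-\lambda(s-t)}P_{t,s}\Lambda\psi.$$
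For $s>t$, Lemma 3(ii) gives
$$\|k_{t,s}\|_*+\|\nabla k_{t,s}\|_*\le Ce^{-(\lambda+c)(s-t)}.$$
This yields the first bound in (6) and the Lipschitz bound in space.

For the Lipschitz bound in time, take a Schwartz function $\tilde\psi$ whose Fourier transform equals $1$ on $\mathcal A$. On $\{s>t\}$ the kernel is absolutely continuous in each time variable, with
$$\partial_tk_{t,s}=\lambda k_{t,s}-(A_t\tilde\psi)*k_{t,s},\qquad\partial_sk_{t,s}=-\lambda k_{t,s}+(A_s\tilde\psi)*k_{t,s}.$$
By Lemma 3(i), both derivatives have $L^1$ norm at most $C(1+\lambda)e^{-(\lambda+c)(s-t)}$. The integral of this over $s-t>0$ is bounded independently of $\lambda$. Hence, for $t<t'$,
$$\int\|k_{t,s}-k_{t',s}\|_1\,ds\le\int_t^{t'}\|k_{t,s}\|_1\,ds+\int_t^{t'}\!\!\int_{t'}^\infty\|\partial_rk_{r,s}\|_1\,ds\,dr\le C(t'-t).$$
The same bounds hold with the roles of $t$ and $s$ exchanged. This proves (6). ∎

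We now introduce two maximal functions. The first controls a change of the frozen coefficients. For $0<r\le1$, put
$$M_rv(t,x)=\sup_{|a-a(t,z)|\le r}\big|(L_{t,a}-L_{t,a(t,z)})v(t,x)\big|+1_{\alpha=1}\,r\,|\nabla v(t,x)|.$$

The second controls all lower-order terms. Choose $d/p<\theta_0<\beta<\theta<\alpha$, with $\theta>1$ if $\alpha>1$. Write $\iota=1_{\alpha>1}$ and put
$$Nv(x)=\sup_h\frac{|v(x+h)|}{(1+|h|)^{\theta_0}}+\iota|\nabla v(x)|+\sup_{0<|h|\le1}\frac{|v(x+h)-v(x)-\iota\,h\cdot\nabla v(x)|}{|h|^\theta}.$$

For $v\in C_b^2$, the map $a\mapsto L_{t,a}v(x)$ is continuous by (H1), (H2) and dominated convergence. So all these suprema can be taken over countable sets, and they are Borel.

**Lemma 6.** *For $\lambda\ge1$,*
$$\|M_rRf\|_p\le Cr^\gamma\|f\|_p,\qquad\|Rf\|_\infty\le C\lambda^{-\mu}\|f\|_p,\qquad\|NRf\|_p\le C\lambda^{\theta/\alpha-1}\|f\|_p.$$

*Proof.* Write $v=Rf$.

*First bound.* Fix $t$. For $n\ge1$, take a maximal $2^{-n}r$-separated subset of the ball $|a-a(t,z)|\le r$. Every $a$ in the ball is the limit of a chain $a_0=a(t,z),a_1,a_2,\dots$, where $a_n$ is a nearest point to $a$ in the $n$-th set. At level $n$ there are at most $C2^{nm}$ possible links $(a_n,a_{n+1})$, each of length at most $2^{1-n}r$.

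The $L^p$ norm of a maximum of $J$ functions is at most $J^{1/p}$ times the largest of their norms. Telescoping along chains and using (7), we get
$$\|M_rv(t)\|_p\le C\sum_{n\ge0}2^{nm/p}(2^{-n}r)^\gamma\|\Lambda v(t)\|_p\le Cr^\gamma\|\Lambda v(t)\|_p.$$
Now take $L^p$ norms in $t$ and use (8).

*Second bound.* Lemma 3(ii) and rescaling give $\|\Delta_jP_{t,s}\|_{p\to p}\le Ce^{-c2^{j\alpha}(s-t)}$. Therefore
$$\|\Delta_jv\|_p\le\frac{C\|f\|_p}{\lambda+2^{j\alpha}},\qquad\|\Delta_jv\|_\infty\le\frac{C2^{jd/p}\|f\|_p}{(\lambda+2^{j\alpha})^{1-1/p}}.\tag{9}$$
The first estimate is Young's inequality in time. The second is Bernstein's inequality in space followed by Hölder's inequality in time. Since $p>1+d/\alpha$, the second sums over $j\in\mathbb Z$ to at most $C\lambda^{-\mu}\|f\|_p$.

*Third bound.* Let $j\ge0$, and let $w$ have Fourier support in $\{|\xi|\le2^{j+1}\}$. Put
$$w^\sharp(x)=\sup_h\,(1+2^j|h|)^{-\theta_0}\sum_{i=0}^22^{-ij}|\nabla^iw(x+h)|.$$
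Then $Nw\le C2^{j\theta}w^\sharp$. For the last term of $N$, use Taylor's formula when $|h|\le2^{-j}$, and bound each summand separately otherwise.

Also $\|w^\sharp\|_p\le C\|w\|_p$. By dilation it suffices to check this for $j=0$. There, Sobolev's inequality on unit balls gives
$$w^\sharp(x)^p\le C\sum_{i=0}^{d+3}\int|\nabla^iw(x+h)|^p(1+|h|)^{-\theta_0p}\,dh.$$
Integrate in $x$, and use $\theta_0p>d$ and Bernstein's inequality.

Apply these two facts to each $\Delta_jv$ with $j\ge1$. Apply them with $j=0$ to $v-\sum_{j\ge1}\Delta_jv$, whose $L^p$ norm is at most $C\|v\|_p\le C\lambda^{-1}\|f\|_p$. By (9),
$$\|Nv\|_p\le C\sum_{j\ge0}\frac{2^{j\theta}}{\lambda+2^{j\alpha}}\|f\|_p\le C\lambda^{\theta/\alpha-1}\|f\|_p.\qquad∎$$

## 4. Proof of Proposition 2

First, uniformly in $(t,z)$,
$$|v(x)|+|B_{t,z}v(x)|+\int(1\wedge|h|)\,|v(x+h)-v(x)|\,|\Pi_{t,z}|(dh)\le C\,Nv(x).\tag{10}$$
Indeed, up to the factor $C\,Nv(x)$, the integrands are bounded as follows.

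- The integrand of $B_{t,z}v(x)$ is at most $|h|^\theta+1_{\beta<1}|h|$ for $|h|\le1$, and at most $|h|^{\theta_0}+1_{\beta>1}|h|$ for $|h|>1$.
- The last integrand in (10) is at most $|h|^{1+(\theta\wedge1)}$ for $|h|\le1$, and at most $|h|^{\theta_0}$ for $|h|>1$.

These bounds are integrable by (H3) and (1), since $\theta_0<\beta<\theta$ and $1+(\theta\wedge1)>\alpha$.

Let $\delta>0$ be small enough that $r:=\omega(2\delta)\le1$. By dilating a fixed periodic partition of unity, choose smooth functions $\phi_k\ge0$ with $\sum_k\phi_k^2=1$. Each $\phi_k$ is supported in a ball of radius $\delta$ about a point $z_k$, and the overlap of these balls is bounded in terms of $d$ alone.

Let $R^k$ and $M_r^k$ be the operators of Section 3 with $z=z_k$. Define
$$v_k=R^k(\phi_kf),\qquad u=\sum_k\phi_kv_k.$$
The sum is finite, so $u$ is a test function. Lemma 6 and the bounded overlap give $\|u\|_\infty\le C\lambda^{-\mu}\|f\|_p$.

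By the product rule and $\sum_k\phi_k^2=1$,
$$\begin{aligned}(\partial_t+\mathcal L_{t,z}-\lambda)u+f={}&\sum_k\phi_k\,(A_{t,z}-A_{t,z_k})v_k+\sum_k\big(\phi_kB_{t,z}v_k+v_k\mathcal L_{t,z}\phi_k\big)\\&+\sum_k\int\big(\phi_k(\cdot+h)-\phi_k\big)\big(v_k(\cdot+h)-v_k\big)\,\Pi_{t,z}(dh).\end{aligned}$$

Evaluate this at a point $x$ with $|z-x|\le\delta$. If $\phi_k(x)\ne0$, then $|z-z_k|\le2\delta$. By (H3), the first sum is therefore bounded in modulus by $C\sup_kM_r^kv_k$.

For the other two sums, the bounded overlap gives
$$\sum_k|\phi_k(x+h)-\phi_k(x)|\le C_\delta(1\wedge|h|),\qquad\sum_k|\mathcal L_{t,z}\phi_k(x)|\le C_\delta.$$
The second inequality is (1) applied to finite sums $\sum_k\pm\phi_k$. By (10), inequality (2) thus holds with
$$g=C\sup_kM_r^kv_k+C_\delta\sup_kNv_k.$$

Finally, $\|\sup_k|g_k|\|_p^p\le\sum_k\|g_k\|_p^p$ for any functions $g_k$, and $\sum_k\|\phi_kf\|_p^p\le C\|f\|_p^p$. So Lemma 6 gives
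$$\|g\|_p\le\big(C\,\omega(2\delta)^\gamma+C_\delta\,\lambda^{\theta/\alpha-1}\big)\|f\|_p,$$
with $C$ independent of $\delta$. Choose $\delta$ so that the first term in the bracket is at most $\frac14$. Then choose $\lambda_0\ge1$ so that the second is at most $\frac14$ for $\lambda\ge\lambda_0$. ∎

This completes the proof of Theorem 1.

## 5. Strong solutions

The other theorem announced in [3], Theorem 5.4 there, also follows quickly. We use the logarithmic functional of Crippa and De Lellis [6], which treats all $\alpha$ and all jump sizes at once.

**Corollary 7.** *Let $Z$ be a symmetric pure-jump Lévy process whose Lévy measure $\nu$ satisfies (H1). Let $\sigma\in W^{1,q}_{\rm loc}(\mathbb R^d;\mathbb R^{d\times d})$ with $q>d(1+(\alpha\vee1))$. Suppose its continuous version is everywhere invertible and has linear growth. Then $dX_t=\sigma(X_{t-})\,dZ_t$ has a unique strong solution from every starting point.*

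*Proof.* A Lévy-driven equation with a continuous coefficient of linear growth has a weak solution [10, 12]. Weak existence and pathwise uniqueness imply strong existence [11]. So it suffices to prove pathwise uniqueness.

Let $X,X'$ be solutions with the same noise and starting point. Let $\tau$ be the first time that either leaves a large open ball $D$, and let $\pi$ be the projection onto $\bar D$. Up to time $\tau$, both processes solve the equation with coefficient $\sigma\circ\pi$.

By Morrey's inequality, that equation satisfies (H1)–(H3) with
$$m=d,\quad a(t,z)=z,\quad\gamma_\sigma=1-d/q,\quad\gamma_\nu=1,\quad B=0,$$
and with $\beta$ as close to $\alpha$ as we wish. The condition on $q$ then gives $p:=q/\alpha>p_*$.

The proof of (5) applies to the occupation measures stopped at $\tau$. Indeed, Itô's formula gives (4) for them, with $2\|u\|_\infty$ in place of $\|u\|_\infty$.

By the pointwise inequality for Sobolev functions [8],
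$$|\sigma(x)-\sigma(x')|\le|x-x'|\,(H(x)+H(x'))\qquad(x\ne x'\text{ in }D).$$
Here $H\in L^q$ is a constant times the Hardy–Littlewood maximal function of the gradient of a cutoff of $\sigma$.

Put $\Phi(x)=\log(1+|x|^2/\varepsilon)$. The arithmetic–geometric mean inequality gives
$$\Phi(x+h)+\Phi(x-h)-2\Phi(x)\le2\log\Big(1+\frac{|h|^2}{\varepsilon+|x|^2}\Big).$$
Let $Y=X-X'$ and $S=\sigma(X)-\sigma(X')$. By the symmetry and the tail bound of $\nu$, the drift of $\Phi(Y)$ before time $\tau$ is at most
$$\int\log\Big(1+\frac{|S|^2|y|^2}{\varepsilon+|Y|^2}\Big)\,\nu(dy)\le C\Big(\frac{|S|^2}{\varepsilon+|Y|^2}\Big)^{\alpha/2}\le C\big(H(X)^\alpha+H(X')^\alpha\big).$$

Since $H^\alpha\in L^p$, Itô's formula, Fatou's lemma and the stopped form of (5) bound $\mathbb E\,\Phi(Y_{t\wedge\tau})$ independently of $\varepsilon$. Letting $\varepsilon\to0$ gives $Y_{t\wedge\tau}=0$ almost surely. Now let $D$ increase to $\mathbb R^d$. ∎

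## References

1. R. F. Bass and Z.-Q. Chen, Systems of equations driven by stable processes, *Probab. Theory Related Fields* 134 (2006).
2. P.-É. Chaudru de Raynal, S. Menozzi and E. Priola, Weak well-posedness of multidimensional stable driven SDEs in the critical case, arXiv:2001.04211.
3. Z.-Q. Chen and X. Zhang, Uniqueness of stable-like processes, arXiv:1604.02681.
4. Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like Lévy processes, *Trans. Amer. Math. Soc.* 374 (2021).
5. J.-H. Choi, J. Kang and D. Park, Stable-like operators related to Bernstein functions in weighted Lebesgue spaces: boundedness, regularity, embedding, and martingale problem, arXiv:2611.29391.
6. G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna–Lions flow, *J. Reine Angew. Math.* 616 (2008).
7. H. Dong and J. Ryu, $L_p$-estimates for nonlocal equations with general Lévy measures, arXiv:2512.24704.
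8. P. Hajłasz, Sobolev spaces on an arbitrary metric space, *Potential Anal.* 5 (1996).
9. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
10. F. Kühn, Existence of (Markovian) solutions to martingale problems associated with Lévy-type operators, arXiv:1803.05646.
11. T. G. Kurtz, The Yamada–Watanabe–Engelbert theorem for general stochastic equations and inequalities, *Electron. J. Probab.* 12 (2007).
12. T. G. Kurtz, Equivalence of stochastic equations and martingale problems, in *Stochastic Analysis 2010*, Springer, 2011.
13. R. Mikulevičius and C. Phonsom, On $L^p$-theory for parabolic and elliptic integro-differential equations with scalable operators in the whole space, *Stoch. Partial Differ. Equ. Anal. Comput.* 5 (2017).
14. R. Mikulevičius and H. Pragarauskas, On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem, *J. Differential Equations* 256 (2014).
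15. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
16. D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
17. X. Zhang, $L^p$-maximal regularity of nonlocal parabolic equations and applications, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 30 (2013); arXiv:1109.0816.
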